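\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,mathrsfs,enumerate}
\usepackage[top=72pt,bottom=96pt,left=72pt,right=72pt]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\K}{\mathscr{R}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\frakC}{\mathfrak{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ins}{\,\lrcorner\,}
\title{A Curvature Characterization of Geodesic Orbit Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
 On a naturally reductive space the Jacobi operator $R(\,\cdot\,,\dot\gamma)\dot\gamma$
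 rotates with constant angular velocity along every geodesic $\gamma$. It is a
 long--standing question whether this property forces a Riemannian manifold to be
 locally homogeneous. We show that it does if the tensor
 $R(\dot\gamma,\cdot,\cdot,\cdot)$, which has one more free argument, takes part in
 the rotation and the Jacobi operator of one tangent vector has simple eigenvalues.
 Among manifolds with such a vector, the geodesic orbit spaces are thereby
 characterized by two explicit equations in $R$, $\nabla R$ and $\nabla^2R$, and
 each of them is determined by curvature data attached to that single vector. A second
 criterion, in terms of curvature jets, allows multiple eigenvalues and applies to
 all geodesic orbit spaces.

 \begin{center}
  \parbox{300pt}{\textit{MSC 2020:}\ 53C30; 53C22; 53B20; 53C25.}\\[5pt]
  \parbox{300pt}{\textit{Keywords:}\ Geodesic orbit spaces, $\frakC_0$--spaces,
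  Jacobi operator, Jacobi relations, local homogeneity, Singer invariant}
 \end{center}
\end{abstract}

\section{Introduction}
\label{se:intro}
Let $(M,g)$ be a connected Riemannian manifold of dimension $n\geq2$ with
Levi--Civita connection $\nabla$ and curvature tensor $R$. We write $A\star$ for the
action of an endomorphism $A$ on tensors as a derivation. The infinitesimal
isometries of $M$ can be read off from the curvature:

\begin{theorem}[K.~Nomizu \cite{No}]
\label{th:No}
 Suppose that $(M,g)$ is real analytic, and let $X\in T_pM$ and $A\in\so(T_pM)$.
 There is a Killing vector field $\xi$ near $p$ with $\xi_p=X$ and $\nabla\xi|_p=A$
 if and only if $\nabla_X\nabla^lR=A\star\nabla^lR$ for all $l\geq0$.
\end{theorem}

\noindent
Singer \cite{Si} showed that local homogeneity is decided by finitely many of the
tensors $\nabla^lR$, although their number is in general only bounded in terms of $n$.
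The theorem of Ambrose and Singer \cite{AS,TV} needs no higher derivatives,
but it presupposes an auxiliary connection. Jentsch and Weingart
\cite[Section~1]{JW} ask for something closer to the equation $\nabla R=0$, namely for
explicit equations on the curvature which single out a class of homogeneous spaces
larger than the symmetric ones.

\bigskip\noindent
Their own candidates are the Jacobi relations, which are linear differential
equations for the Jacobi operator along geodesics. On naturally reductive spaces
these relations come from the fact that the Jacobi operator rotates uniformly along
each geodesic \cite[Lemma~3.1]{JW}. Manifolds with this property are called
$\frakC_0$--spaces. They form a subclass of the $\frakC$--spaces of Berndt and Vanhecke
\cite{BV}, on which only the eigenvalues of the Jacobi operator are required to be constant
along geodesics. For both classes it is an open problem from the 1990s whether they
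consist of locally homogeneous spaces, see \cite{BV,BPV,BTV}. The recent article
\cite{J3} constructs a minimal Jacobi relation on every $\frakC_0$--space and lists
the known examples. These are the geodesic orbit spaces \cite{KV}, whose geodesics are orbits
of one--parameter groups of isometries, and the generalized Heisenberg groups.

\bigskip\noindent
We prove that uniform rotation does produce isometries once it is assumed for slightly
more than the Jacobi operator. The result is a curvature characterization
of geodesic orbit spaces. For a Jacobi operator with simple eigenvalues it consists of
two equations of order two in every dimension. It assumes no auxiliary tensor field and no
relation between the angular velocities of different geodesics.

\bigskip\noindent
The homogeneity problem for arbitrary $\frakC_0$--spaces is not solved here, nor do we
decide whether a linear Jacobi relation implies homogeneity. In the case of simple
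eigenvalues the former problem is reduced to the situation in which some component
$R(\dot\gamma,e_i,e_j,e_k)$ in an eigenframe fails to be constant. In the case of
multiple eigenvalues the order of our criterion may depend on the multiplicities.

\section{Uniform Rotation of the Curvature along Geodesics}
\label{se:results}
Our conventions are $R_{Y,Z}=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$ and
$R(Y,Z,V,W)=\langle R_{Y,Z}V,W\rangle$. As in \cite{JW} we put
\[
 \K_k(X)Y\;:=\;(\nabla^k_{X,\ldots,X}R)_{Y,X}X ,
\]
so that $\K_0(X)$ is the Jacobi operator and $\K_k(\dot\gamma)$ is its $k$--th
derivative along a geodesic $\gamma$. We denote by $X\ins R$ the $3$--tensor
$R(X,\cdot,\cdot,\cdot)$ and by $\so(X^\perp)$ the Lie algebra of
skew--symmetric endomorphisms of $T_pM$ which annihilate $X$. A vector $X\neq0$ is
called \emph{simple} if $\K_0(X)$ has $n-1$ different eigenvalues on $X^\perp$.

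\begin{definition}
\label{de:GO}
 \begin{enumerate}
  \item $M$ is a $\frakC_0$--space if along every geodesic $\gamma$ there is a parallel
   field $T\in\so(\dot\gamma^\perp)$ such that $\K_1(\dot\gamma)=[T,\K_0(\dot\gamma)]$.
  \item $M$ is locally a \textsc{g.o.}--space if for every $p\in M$ and $X\in T_pM$
   there is a Killing vector field $\xi$ near $p$ with $\xi_p=X$ and $\nabla_X\xi=0$.
 \end{enumerate}
\end{definition}

\noindent
In the second case $M$ is locally homogeneous, and the orbit of $\xi$ through $p$ is the
geodesic with initial velocity $X$. If moreover $M$ is complete and simply connected,
then local Killing vector fields extend globally \cite{No} and $M$ is a geodesic orbit
space in the usual sense.

\begin{theorem}[Main Theorem]
\label{th:main}
 Let $(M,g)$ be a connected Riemannian manifold which has at least one simple tangent
 vector. The following are equivalent:
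 \begin{enumerate}[(a)]
  \item $M$ is locally a \textsc{g.o.}--space.
  \item For every tangent vector $X$ there exists $T\in\so(X^\perp)$ such that
   \begin{equation}\label{eq:main}
    X\ins\nabla_XR\;=\;T\star(X\ins R),
    \qquad\qquad
    \K_2(X)\;=\;[\,T,\K_1(X)\,].
   \end{equation}
  \item $M$ is a $\frakC_0$--space, and along every geodesic $\gamma$ with simple
   velocity the functions $R(\dot\gamma,e_i,e_j,e_k)$ are constant, where
   $e_1,\ldots,e_{n-1}$ is a smooth orthonormal frame of $\dot\gamma^\perp$
   consisting of eigenvectors of the Jacobi operator.
 \end{enumerate}
 In particular, (b) and (c) each imply that $M$ is locally homogeneous.
\end{theorem}

\noindent
Inserting $X$ once more into the first equation of \eqref{eq:main} gives
$\K_1(X)=[T,\K_0(X)]$. For a simple vector with orthonormal eigenvectors $e_i$ and
eigenvalues $\lambda_i$ this determines $T$:
\begin{equation}\label{eq:T}
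 \langle Te_i,e_j\rangle\;=\;\frac{\langle\K_1(X)e_i,e_j\rangle}{\lambda_i-\lambda_j}
 \qquad(i\neq j).
\end{equation}
Thus \eqref{eq:main} is a system of equations for $R$, $\nabla R$ and $\nabla^2R$ alone.
The proof also yields a rigidity statement. Cartan's isometry theorem requires the
curvature along all geodesics through a point, whereas here one geodesic is enough.

\begin{theorem}
\label{th:rigid}
 Let $M$ and $\tilde M$ be locally \textsc{g.o.}--spaces and let $X\in T_pM$ be simple.
 Let $L:T_pM\to T_{\tilde p}\tilde M$ be a linear isometry which identifies
 $X\ins R$ with $LX\ins\tilde R$ and $\K_1(X)$ with $\tilde\K_1(LX)$. Then $L$ is the
 differential of a local isometry. In particular, the Singer invariant of $M$ is at
 most one.
\end{theorem}

\noindent
To allow multiple eigenvalues we use the jet $R^{[k]}:=(R,\nabla R,\ldots,\nabla^kR)$
and the following equations for $T\in\so(X^\perp)$:
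\begin{align}
 \nabla_XR^{[k]}\;&=\;T\star R^{[k]},\label{eq:first}\\
 \nabla^2_{X,X}R^{[k]}\;&=\;T\star\nabla_XR^{[k]}.\label{eq:second}
\end{align}
The solutions of \eqref{eq:first}, if there are any, form an affine space over the Lie algebra
\[
 \fraks_k(X)\;:=\;\{\,A\in\so(X^\perp)\mid A\star R^{[k]}=0\,\}.
\]

\begin{theorem}
\label{th:jets}
 Let $(M,g)$ be a connected Riemannian manifold and $k\geq0$. Suppose that
 \eqref{eq:first} is solvable for every tangent vector $X$, and that for all $X$ in
 some non--empty open subset of $TM$ every solution of \eqref{eq:first} also solves
 \eqref{eq:second}. Then $M$ is locally a \textsc{g.o.}--space. Conversely, every
 locally \textsc{g.o.}--space satisfies these assumptions as soon as $k$ is at least
 its Singer invariant.
\end{theorem}

\begin{corollary}
\label{co:jets}
 Let $(M,g)$ be a connected Riemannian manifold and let $\ell$ be the least dimension of
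 $\fraks_0(X)$ for $X\neq0$. Then $M$ is locally a \textsc{g.o.}--space if and only if
 for every $X$ the equations \eqref{eq:first} and \eqref{eq:second} with $k=\ell$ have
 a common solution.
\end{corollary}

\noindent
The point of these two statements is the low order, in particular the case $k=0$. For
large $k$ they follow from the arguments of Singer and Nomizu. If the Jacobi operator of
some vector has eigenvalues of multiplicities $m_1,m_2,\ldots$ on $X^\perp$, then
$\ell\leq\sum\binom{m_i}2$.

\subsection{Outline of the proofs}
On an open subset of $TM$ the angular velocity $T$ is a smooth function of $X$, which
is in general not linear. Let $S$ be its derivative in the direction of the
fibers. If $R$ rotates with angular velocity $T$, then $\nabla R=S\star R$. Everything
therefore depends on showing that $S$ takes part in the rotation as well.

\bigskip\noindent
Since $T$ is constant along geodesics, $S$ satisfies an inhomogeneous Jacobi equation.
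The Ricci identity gives a second equation for $S$, of first order and with
constant coefficients. The difference of two solutions can satisfy both only if it is
supported on parallel eigenvectors of the Jacobi operator, and there it is removed by
the second Bianchi identity. Comparing a geodesic with its own translates then proves
that $S$ rotates. Section~\ref{se:calc} derives the two equations, Section~\ref{se:simple}
treats simple eigenvalues and Section~\ref{se:multiple} the general case.

\section{Angular Velocities on the Tangent Bundle}
\label{se:calc}
Under the hypotheses of each of our theorems we have $\K_1(X)=[T,\K_0(X)]$ for all $X$.
Hence the traces of the powers of $\K_0$ are constant along geodesics and $M$ is a
$\frakC$--space. Such a space is real analytic in normal coordinates
\cite[Corollary~3]{BV}. We may therefore use the following criterion.

\begin{lemma}
\label{le:criterion}
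 Let $M$ be real analytic and let $\calO\subset TM$ be open and non--empty. Suppose that
 for each $X\in\calO$ there is $T\in\so(X^\perp)$ with $\nabla_X\nabla^lR=T\star\nabla^lR$
 for all $l\geq0$. Then $M$ is locally a \textsc{g.o.}--space.
\end{lemma}

\begin{proof}
 Fix $l$. An $\mathbf O(n)$--invariant polynomial in $(X,R^{[l]})$ is an analytic function on
 $TM$. Its derivative along the geodesic flow vanishes on $\calO$, hence everywhere.
 Invariant polynomials separate the orbits of a compact group. So along any geodesic the
 tuple $(\dot\gamma,R^{[l]})$, written in a parallel frame, stays in one orbit.
 Differentiating, we find for every $X\in TM$ some $A\in\so(X^\perp)$ with
 $\nabla_XR^{[l]}=A\star R^{[l]}$. These $A$ form a non--empty affine space which
 decreases with $l$, so one $A$ serves for all $l$. Now apply Theorem~\ref{th:No}.
\end{proof}

\noindent
Let $\calO\subset TM\setminus0$ be an open cone, and consider tensors $\phi$ which depend
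on a vector $X\in\calO$. We write $\partial_Y\phi$ for the vertical and $\nabla_Y\phi$ for
the horizontal covariant derivative, so that $\partial_YX=Y$ and $\nabla_YX=0$. Then
$\phi':=\nabla_X\phi$ is the covariant derivative along the geodesic flow. From now on
$\K$ stands for $\K_0(X)$, and a vector $Y$ inside a primed expression is understood
to be parallel along the geodesic. The standard commutation formulas on $TM$ read
\begin{align}
 \partial_Y(\phi')\;&=\;(\partial_Y\phi)'+\nabla_Y\phi,\label{eq:CV}\\
 \nabla_Y(\phi')\;&=\;(\nabla_Y\phi)'+R_{Y,X}\star\phi-\partial_{\K Y}\phi.\label{eq:CH}
\end{align}
The first is the product rule and the second is the Ricci identity.

\begin{definition}
 An angular velocity on $\calO$ is a smooth field $X\mapsto T\in\so(X^\perp)$ which is
 homogeneous of degree one and satisfies $T'=0$. We put $S_Y:=\partial_YT$.
\end{definition}

\noindent
For a naturally reductive space with torsion form $\tau$ one can take
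$T=-\frac12\tau_X$, and then $S=-\frac12\tau$.

\begin{lemma}
\label{le:S}
 An angular velocity satisfies $S_X=T$, $S_YX=-TY$, $\nabla_YT=-S_Y'$ and
 \begin{equation}\label{eq:J}
  S_Y''+S_{\K Y}\;=\;[\,R_{Y,X},T\,].
 \end{equation}
 If $v$ is a tensor field on $M$ with $v'=T\star v$ on $\calO$, then
 \begin{equation}\label{eq:Ric}
  \nabla_Yv\;=\;S_Y\star v,
  \qquad\qquad
  \big(\,2S_Y'-[T,S_Y]+R_{Y,X}\,\big)\star v\;=\;0 .
 \end{equation}
\end{lemma}

\begin{proof}
 The first two identities follow from homogeneity and from $TX=0$. The next two are
 \eqref{eq:CV} and \eqref{eq:CH} for $\phi=T$. As $\partial v=0$, formula \eqref{eq:CV} for
 $\phi=v$ gives $S_Y\star v=\nabla_Yv$. Then \eqref{eq:CH} becomes
 \[
  -S_Y'\star v+T\star S_Y\star v\;=\;S_Y'\star v+S_Y\star T\star v+R_{Y,X}\star v .\qedhere
 \]
\end{proof}

\begin{lemma}
\label{le:induction}
 Let $M$ be real analytic and let $T$ be an angular velocity on $\calO\neq\emptyset$ with
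 $R'=T\star R$. Suppose that subspaces $\fraks=\fraks(X)\subset\so(X^\perp)$ are given
 for $X\in\calO$, such that $\fraks\star R=0$ and such that the $1$--forms
 $S'-T\star S$ and $A\star S$, $A\in\fraks$, take values in $\fraks$. Then $M$ is locally
 a \textsc{g.o.}--space, and $\nabla_Y\nabla^lR=S_Y\star\nabla^lR$ on $\calO$ for all $l$.
\end{lemma}

\begin{proof}
 Suppose that a tensor field $v$ on $M$ satisfies $v'=T\star v$ and $\fraks\star v=0$ on
 $\calO$. By \eqref{eq:Ric} we have $\nabla v=S\star v$. Consequently, for $A\in\fraks$,
 \[
  (\nabla v)'-T\star\nabla v\;=\;(S'-T\star S)\star v\;=\;0,
  \qquad
  A\star\nabla v\;=\;(A\star S)\star v\;=\;0 .
 \]
 So $\nabla v$ has the same two properties. By induction all $\nabla^lR$ have them, and
 Lemma~\ref{le:criterion} applies.
\end{proof}

\noindent
The last lemma of this section describes the solutions of the Jacobi equation which also satisfy an equation of
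first order with constant coefficients. Tangent spaces along a geodesic are
identified by parallel transport.

\begin{lemma}
\label{le:parallel}
 Let $B$ be an endomorphism of a finite--dimensional vector space $\mathcal W$. Along the
 geodesic with initial velocity $X$, let $F(t):X^\perp\to\mathcal W$ be linear maps with
 \[
  F'\;=\;BF,\qquad\qquad F''+F\K\;=\;0 .
 \]
 Then $N:=X^\perp\cap(\ker F)^\perp$ is independent of $t$ and invariant under $\K$, and
 $\K_lN=0$ for all $l\geq1$. If $BF=0$, then also $\K N=0$.
\end{lemma}

\begin{proof}
 We have $F(t)=e^{tB}F(0)$, so the kernel is constant and $F(0)\K(t)=-B^2F(0)$. Hence $\K$
 preserves $\ker F$, and by differentiation $\K_l$ maps into $\ker F$ for $l\geq1$. If $BF=0$,
 the same is true of $\K$. All these operators are symmetric, which gives the assertions.
\end{proof}

\section{Proof of Theorems~\ref{th:main} and~\ref{th:rigid}}
\label{se:simple}
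In this section $\calO$ is the open cone of simple vectors and $\Psi:=X\ins R$.
We assume that there is an angular velocity $T$ on $\calO$ with
\begin{equation}\label{eq:Psi}
 \Psi'\;=\;T\star\Psi .
\end{equation}
It is necessarily given by \eqref{eq:T}. For $A\in\so(X^\perp)$ we have
\begin{equation}\label{eq:insert}
 (A\star\Psi)(Z,X,W)\;=\;-\langle\,[A,\K]Z,W\,\rangle ,
\end{equation}
and $[A,\K]=0$ implies $A=0$ because $X$ is simple.

\bigskip\noindent
Let $D\phi:=\phi'-T\star\phi$ for a $3$--tensor $\phi$ along a geodesic. Since
$\partial_Y\Psi=Y\ins R$ and $\nabla_Y\Psi=X\ins\nabla_YR$, formulas \eqref{eq:CV} and
\eqref{eq:CH} turn \eqref{eq:Psi} into
\begin{align}
 D(Y\ins R)+X\ins\nabla_YR\;&=\;S_Y\star\Psi,\label{eq:V}\\
 D(X\ins\nabla_YR)-(\K Y)\ins R\;&=\;-(S_Y'+R_{Y,X})\star\Psi.\label{eq:H}
\end{align}

\begin{proposition}
\label{p:simple}
 Suppose that both $M$ and $\tilde M$ satisfy \eqref{eq:Psi}. Let $X\in T_pM$ be simple and
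 let $L:T_pM\to T_{\tilde p}\tilde M$ be a linear isometry which identifies $\Psi$ and $T$
 at $X$ with $\tilde\Psi$ and $\tilde T$ at $LX$. Then it also identifies $R$ with
 $\tilde R$ and $S$ with $\tilde S$.
\end{proposition}

\begin{proof}
 Using $L$ and parallel transport, we regard all tensors along the two geodesics as curves
 of tensors on $T_pM$. Then $\tilde T=T$ is constant, and
 $\tilde\Psi(t)=\Psi(t)=e^{tT}\star\Psi(0)$, where $e^{tT}\star$ denotes the group
 action. In particular $\K$ and $R_{Y,X}$ agree along the two geodesics. Put
 \[
  E:=\tilde S-S,\qquad U:=\tilde R-R,\qquad P:=\tilde\nabla\tilde R-\nabla R .
 \]
 By Lemma~\ref{le:S} we have $E_X=0$ and $E_Y\in\so(X^\perp)$. The algebraic curvature
 tensor $U$ vanishes whenever one of its arguments is $X$. The tensor $P$ satisfies the second
 Bianchi identity, and $P_X=U'$. Taking differences in \eqref{eq:J}, \eqref{eq:V} and
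 \eqref{eq:H} we obtain
 \begin{align}
  E_Y''+E_{\K Y}\;&=\;0,\label{eq:dJ}\\
  D(Y\ins U)+X\ins P_Y\;&=\;E_Y\star\Psi,\label{eq:dV}\\
  D(X\ins P_Y)-(\K Y)\ins U\;&=\;-E_Y'\star\Psi.\label{eq:dH}
 \end{align}
 Apply $D$ to \eqref{eq:dV} and subtract \eqref{eq:dH}. As $D\Psi=0$, the result is
 \begin{equation}\label{eq:dU}
  D^2(Y\ins U)+(\K Y)\ins U\;=\;\big(\,2E_Y'-[T,E_Y]\,\big)\star\Psi .
 \end{equation}

 \medskip\noindent
 \emph{Step 1: $E=0$.} The left hand side of \eqref{eq:dU} vanishes on insertion of $X$.
 By \eqref{eq:insert} this gives $E_Y'=\frac12[T,E_Y]$. Together with \eqref{eq:dJ}
 we are in the situation of Lemma~\ref{le:parallel}, with $F=E$ and $B=\frac12\ad\,T$.
 The subspace $N$ of that lemma is spanned by eigenvectors of $\K$ and annihilated by $\K_1$.
 Hence $TN=0$ by \eqref{eq:T}.

 Inserting $X$ into \eqref{eq:dV} gives
 \[
  C(Y,Z,W)\;:=\;P_Y(Z,X,X,W)\;=\;\langle\,[E_Y,\K]Z,W\,\rangle .
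 \]
 This tensor is symmetric in $Z,W$. It is symmetric in $Y,Z$ by the second Bianchi identity,
 since $P_X(Y,Z,X,W)=U'(Y,Z,X,W)=0$. It vanishes for $Y\perp N$, and therefore whenever
 one of its arguments is orthogonal to $N$. Now
 $C(Y,e_i,e_j)=(\lambda_i-\lambda_j)\langle E_Ye_i,e_j\rangle$ shows that $E_Y\in\so(N)$.
 Thus $E_Y$ commutes with $T$, that is $BF=0$, and so $\K N=0$. As $X$ is simple, we get
 $\dim N\leq1$ and $E=0$.

 \medskip\noindent
 \emph{Step 2: $U=0$.} Let $T_a$ denote the action of $T$ on the $a$--th argument of a
 $4$--tensor, so that $T\star=T_1+T_2+T_3+T_4$. Then $D(Y\ins U)=Y\ins G$ with
 $G:=U'-(T_2+T_3+T_4)U$, and \eqref{eq:dV} says that $X\ins P_Y=-Y\ins G$. The second Bianchi
 identity yields
 \[
  U'(Y,Z,\cdot,\cdot)\;=\;P_Y(X,Z,\cdot,\cdot)-P_Z(X,Y,\cdot,\cdot)
  \;=\;-G(Y,Z,\cdot,\cdot)+G(Z,Y,\cdot,\cdot).
 \]
 Since $U$ is skew in its first two arguments, this means
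 \[
  3\,U'\;=\;(T_1+T_2+2T_3+2T_4)\,U .
 \]
 Both $U$ and $U'$ are pair symmetric. Exchanging the two pairs of arguments we find
 $(T_1+T_2)U=(T_3+T_4)U$. Hence $U'=(T_3+T_4)U$ and $G=-T_2U$.

 Define $F(t)Y:=e^{-tT}\star(Y\ins U(t))$, and let $-B$ be the action of $T$ on the first
 argument of a $3$--tensor. The equation $G=-T_2U$ says that $F'=BF$, and \eqref{eq:dU}
 with $E=0$ says that $F''+F\K=0$. Let $N$ now be the subspace which
 Lemma~\ref{le:parallel} attaches to this $F$. As before $TN=0$, so $T$ maps into $N^\perp$.
 By the curvature symmetries, $U$ vanishes whenever one argument is orthogonal to $N$. Thus
 $T_2U=0$, that is $BF=0$. Again $\K N=0$ and $\dim N\leq1$, which forces $U=0$.
\end{proof}

\paragraph{Proof of Theorem~\ref{th:main}}
Assume (a). Given $X$, choose $\xi$ as in Definition~\ref{de:GO} and put $T=\nabla\xi$.
This field is parallel along the geodesic orbit of $\xi$ and annihilates its velocity. The invariance of
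the tensors $\nabla^lR$ under the flow of $\xi$ gives $\nabla_X\nabla^lR=T\star\nabla^lR$. This
implies (b) and (c).

Assume (b) or (c), and define $T$ on $\calO$ by \eqref{eq:T}. It is smooth and homogeneous of
degree one. In case (b) we have \eqref{eq:Psi} by assumption, and differentiating
$\K_1=[T,\K_0]$ gives $[T',\K_0]=\K_2-[T,\K_1]=0$, so $T'=0$. In case (c) we have $T'=0$ by
Definition~\ref{de:GO}. The eigenvalues are constant along geodesics and the eigenframe
satisfies $e_i'=Te_i$, so the constancy of the components of $\Psi$ is \eqref{eq:Psi}.

Let $\gamma$ be the geodesic with initial velocity $X\in\calO$. Proposition~\ref{p:simple}
applies with $\tilde M=M$ and with $L$ equal to $e^{sT}$ followed by parallel transport
to $\gamma(s)$. In a parallel frame it says that $R(s)=e^{sT}\star R(0)$ and
$S(s)=e^{sT}\star S(0)$. Hence $R'=T\star R$ and $S'=T\star S$ on $\calO$. Now (a) follows from
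Lemma~\ref{le:induction} with $\fraks=0$.\qed

\paragraph{Proof of Theorem~\ref{th:rigid}}
The vector $LX$ is simple, and both manifolds satisfy \eqref{eq:Psi} by the previous proof.
By \eqref{eq:T} the map $L$ identifies $T$ with $\tilde T$. By Proposition~\ref{p:simple} it
identifies $R$ with $\tilde R$ and $S$ with $\tilde S$. Lemma~\ref{le:induction} gives
$\nabla^{l+1}R=S\star\nabla^lR$ on both manifolds, so $L$ identifies all covariant derivatives of
the curvature. Since both metrics are analytic, $\exp_{\tilde p}\circ L\circ\exp_p^{-1}$ is a
local isometry. In particular, an orthogonal map of $T_pM$ which preserves $R$ and $\nabla R$
preserves all $\nabla^lR$. Hence the Singer invariant is at most one.\qed

\section{Proof of Theorem~\ref{th:jets}}
\label{se:multiple}
For multiple eigenvalues the subspace $N$ of Lemma~\ref{le:parallel} can be large, and
Step~1 above is no longer available. We use instead that $N$ lies in the kernel of $\K_{k+1}$,
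whose rank is locally constant. This requires two algebraic lemmas.

\bigskip\noindent
Let $\mathcal V$ be a euclidean vector space. A homogeneous polynomial $Q$ on $\mathcal V$ with
values in the algebraic curvature tensors will be called \emph{closed} if the cyclic sum of
$(\partial_aQ)(b,c,\cdot,\cdot)$ over $a,b,c$ vanishes. For $N=\mathcal V$ the next lemma is the
well--known fact behind the Jet Isomorphism Theorem, cf.~\cite{J1}.

\begin{lemma}
\label{le:closed}
 Let $Q$ be closed and of degree $d\geq1$, and suppose that $Q(W)$ depends only on the orthogonal
 projection of $W$ to a subspace $N\subset\mathcal V$. If $Q(W)(e,W,W,e)=0$ for all
 $W\in\mathcal V$ and $e\in N$, then $Q=0$.
\end{lemma}

\begin{proof}
 By Cartan's formula, a closed $2$--form on $N$ with homogeneous polynomial coefficients vanishes
 if its contraction with the position vector $y$ does. In what follows $y,a,b,e\in N$ and
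 $V,V'\perp N$, and $Q$ is evaluated at $y$. Closedness gives
 $(\partial_aQ)(V,V',\cdot,\cdot)=0$, hence $Q(V,V',\cdot,\cdot)=0$. Putting $W=y+V$ in the
 hypothesis and sorting by the degree in $V$, we get
 \[
  Q(e,V,V,e)=0,\qquad Q(e,V,y,e)=0,\qquad Q(e,y,y,e)=0 .
 \]
 By the first Bianchi identity $Q(a,V,V',b)$ is symmetric in $V,V'$, and then also in $a,b$.
 So it vanishes by the first equation.

 Consider the $2$--form $\alpha:=Q(y,V,\cdot,\cdot)$ on $N$. Polarizing the second equation in
 $e$ gives $y\ins\alpha=0$. Closedness of $Q$ gives
 $(\partial_aQ)(y,V,\cdot,\cdot)=(\partial_yQ)(a,V,\cdot,\cdot)$, and therefore
 $\partial_a\alpha=(d+1)\,Q(a,V,\cdot,\cdot)$. Thus $\alpha$ is closed by the first Bianchi
 identity. Hence $\alpha=0$, and $Q(a,V,\cdot,\cdot)$ vanishes on $N$.

 Finally, the $2$--form $Q(\cdot,\cdot,y,e)$ on $N$ is closed by the two Bianchi identities. Its
 contraction with $y$ vanishes by the third equation, so it is zero. Then the closed $2$--form
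 $Q(a,b,\cdot,\cdot)$ on $N$ has zero contraction with $y$ and vanishes as well.
\end{proof}

\begin{lemma}
\label{le:rank}
 Let $A(\varepsilon)$ and $\tilde A(\varepsilon)$ be smooth curves of symmetric bilinear forms of
 constant rank with $\tilde A-A=\varepsilon^mH+O(\varepsilon^{m+1})$, where $m\geq1$. Then the
 restriction of $H$ to the kernel of $A(0)$ vanishes.
\end{lemma}

\begin{proof}
 Write $A=\left(\begin{smallmatrix}a&b\\ b^t&d\end{smallmatrix}\right)$ with respect to
 $\ker A(0)$ and a complement, and likewise $\tilde A$. Constant rank means that $a=b\,d^{-1}b^t$
 and $\tilde a=\tilde b\,\tilde d^{-1}\tilde b^t$. Since $b$ and $\tilde b$ are $O(\varepsilon)$,
 we get $\tilde a-a=O(\varepsilon^{m+1})$.
\end{proof}

\noindent
Assume now the hypotheses of Theorem~\ref{th:jets}, and write $u:=R^{[k]}$ and $\fraks:=\fraks_k$.
Choose a non--empty open cone $\calO$ on which every solution of \eqref{eq:first} solves
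\eqref{eq:second} and on which the dimension of $\fraks$ and the rank of $\K_{k+1}$ are constant.
Two solutions of \eqref{eq:first} differ by an arbitrary element of $\fraks$, so on $\calO$
\begin{equation}\label{eq:su}
 \fraks\star u'\;=\;0 .
\end{equation}
For a section $A$ of $\fraks$ along a geodesic we obtain $A'\star u=-A\star u'=0$. Thus $\fraks$ is
parallel along geodesics.

\bigskip\noindent
Let $T$ be the solution of \eqref{eq:first} which is orthogonal to $\fraks$. It is smooth on
$\calO$ and homogeneous of degree one. By \eqref{eq:second} we have
$T'\star u=u''-T\star u'=0$. So $T'$ lies in $\fraks$ and is orthogonal to $\fraks$, which shows
that $T$ is an angular velocity. Similarly, for $A\in\fraks$ the commutator $[A,T]$ lies in
$\fraks$ by \eqref{eq:su}, and it is orthogonal to $\fraks$ because $\fraks$ is a subalgebra.
Hence $[\fraks,T]=0$.

\begin{proposition}
\label{p:multiple}
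 Let $X\in\calO\cap T_pM$, and let $L:T_pM\to T_{\tilde p}M$ be a linear isometry with
 $LX\in\calO$ which identifies $u$ and $T$ at $X$ with $u$ and $T$ at $LX$. Let $\tilde S$ be the
 pull back under $L$ of $S$ at $LX$. Then $\tilde S-S$ takes values in $\fraks$.
\end{proposition}

\begin{proof}
 As before we compare the two geodesics by means of $L$ and parallel transport, and we mark the
 tensors along the second one with a tilde. For small $t$ we have
 $\tilde u(t)=u(t)=e^{tT}\star u(0)$. The difference $E:=\tilde S-S$ satisfies $E_X=0$ and
 $E_Y\in\so(X^\perp)$. By \eqref{eq:J} and \eqref{eq:Ric},
 \[
  E_Y''+E_{\K Y}\;=\;0,\qquad\qquad 2E_Y'-[T,E_Y]\;\in\;\fraks .
 \]
 Let $F$ be the component of $E$ orthogonal to $\fraks$. Since $\fraks$ is parallel and commutes
 with $T$, Lemma~\ref{le:parallel} applies with $B=\frac12\ad\,T$. It provides a subspace
 $N\subset X^\perp$ with $\K_{k+1}(X)N=0$, such that $E_Y\in\fraks$ for all $Y\perp N$.

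 From now on $t=0$. Let $P$ be the difference of the two tensors $\nabla^{k+1}R$. The $k$--jets
 agree, so the Ricci identities show that $P$ is symmetric in its $k+1$ derivative arguments.
 Together with the second Bianchi identity this means that $Q(W):=P_{W,\ldots,W}$ is closed.
 By \eqref{eq:Ric} we have $P_Y=E_Y\star\nabla^kR$, so $Q(W)$ depends only on the projection of $W$
 to $N$. Moreover, as bilinear forms,
 \begin{equation}\label{eq:diff}
  \tilde\K_{k+1}(W)-\K_{k+1}(W)\;=\;Q(W)(\,\cdot\,,W,W,\,\cdot\,).
 \end{equation}

 We claim that $Q=0$. Let $h_s$ be the linear map which multiplies $X$ by $s$ and fixes
 $X^\perp$, and expand $h_s^*Q=Q_0+sQ_1+s^2Q_2$. Thus $Q_i$ consists of those components of $Q$
 in which exactly $i$ of the four curvature arguments are equal to $X$. Each $Q_i$ is again closed
 and depends only on the projection to $N$. Suppose that $Q\neq0$, and let $i$ be maximal with
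 $Q_i\neq0$. Put $W=X+\varepsilon Z$ with $Z\perp X$. Then $Q(W)=\varepsilon^{k+1}Q(Z)$, and each
 pair of curvature arguments in which $X$ does not occur contributes a further factor
 $\varepsilon$ to \eqref{eq:diff}. So \eqref{eq:diff} is $O(\varepsilon^m)$ with $m=k+3-i$, and on
 $e\in N$ the coefficient of $\varepsilon^m$ is
 \[
  Q_i(X+Z)(\,e,X+Z,X+Z,e\,).
 \]
 Both terms on the left of \eqref{eq:diff} have constant rank for small $\varepsilon$, and
 $\K_{k+1}(X)e=0$. By Lemma~\ref{le:rank} the coefficient vanishes. By homogeneity and continuity,
 $Q_i(W)(e,W,W,e)=0$ for all $W\in T_pM$ and $e\in N$. Lemma~\ref{le:closed} now gives $Q_i=0$,
 a contradiction.

 Hence the $(k+1)$--jets agree. By \eqref{eq:Ric} this means that $E_Y\star u=0$, that is
 $E_Y\in\fraks$.
\end{proof}

\paragraph{Proof of Theorem~\ref{th:jets}}
We apply Proposition~\ref{p:multiple} twice and differentiate at $s=0$. Taking $L=e^{sA}$ with
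$A\in\fraks$, we see that $A\star S$ has values in $\fraks$. Taking for $L$ the map $e^{sT}$
followed by parallel transport along the geodesic, we see that $S'-T\star S$ has values in
$\fraks$. By Lemma~\ref{le:induction}, $M$ is locally a \textsc{g.o.}--space.

Conversely, on a locally \textsc{g.o.}--space $T=\nabla\xi$ solves \eqref{eq:first} and
\eqref{eq:second} for every $k$. If $k$ is at least the Singer invariant, then every
skew--symmetric endomorphism which annihilates $R^{[k]}$ also annihilates $\nabla^{k+1}R$
\cite{Si}. So \eqref{eq:su} holds, and every solution of \eqref{eq:first} solves
\eqref{eq:second}.\qed

\paragraph{Proof of Corollary~\ref{co:jets}}
Necessity has just been shown. For sufficiency choose a non--empty open subset of $TM$ on which
$\dim\fraks_0=\ell$ and the dimensions of $\fraks_1,\ldots,\fraks_{\ell+1}$ are constant. These
algebras decrease, so $\fraks_k=\fraks_{k+1}$ on this set for some $k\leq\ell$. Then $\fraks_k$
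annihilates $\nabla_XR^{[k]}$. A common solution of \eqref{eq:first} and \eqref{eq:second} for
$\ell$ is also one for $k$. Hence the hypotheses of Theorem~\ref{th:jets} hold for $k$.\qed

\subsection{Comparison with known examples}
\label{se:examples}
We first check that simple vectors occur on non--symmetric spaces of arbitrarily large dimension.

\begin{example}
 Equip the Heisenberg algebra $\C^m\oplus\R Z$ with the bracket $[V,W]=\langle jV,W\rangle Z$ and
 the standard scalar product, where $j=\mathrm{diag}(ic_1,\ldots,ic_m)$ and $0<c_1<\cdots<c_m$.
 The corresponding left--invariant metric is naturally reductive \cite{Go}, with torsion form
 $\tau=\pm\langle j\cdot,\cdot\rangle\wedge Z^\flat$. For $X=Z+V$ one has
 \[
  \K_0(X)\;=\;-\tfrac14\,\tau_X^2\;-\;\langle jV,\cdot\,\rangle\,jV .
 \]
 Let $V$ be a small multiple of a vector whose coordinates are all non--zero. On $X^\perp$ the first
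 term has $m$ different double eigenvalues, and $jV$ has a non--zero component in each eigenspace.
 The second term has rank one, so it leaves one copy of each eigenvalue and adds $m$ strictly
 interlacing ones. Hence $X$ is simple.
\end{example}

\begin{itemize}
 \item Locally symmetric spaces satisfy the hypotheses of Theorem~\ref{th:jets} with $k=0$ and
  $T=0$. The case $k=0$ is thus an extension of the equation $\nabla R=0$ of the kind asked for in
  \cite{JW}.
 \item By the computations in \cite{J2}, the Berger and Wilking spaces $V_1$ and $V_3$ of
  \cite{JW} have Singer invariant zero, so they satisfy these hypotheses with $k=0$. The flag
  manifold $\mathbb F^3$ and Kaplan's six--dimensional group, which is \textsc{g.o.} but not
  naturally reductive, have Singer invariant one and satisfy them with $k=1$.
 \item In \cite{J3} the Singer invariant of a $\frakC_0$--space is bounded by the degree of its
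  minimal Jacobi relation. For \textsc{g.o.}--spaces with a simple vector, Theorem~\ref{th:rigid}
  replaces this bound by one.
 \item All generalized Heisenberg groups are $\frakC_0$--spaces \cite{BTV}, but only a short list
  of families among them are \textsc{g.o.}--spaces \cite{Ri}. So the uniform rotation of the Jacobi
  operator alone cannot characterize \textsc{g.o.}--spaces in general.
\end{itemize}

\end{document}
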